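\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\supp}{\operatorname{supp}}

\title[The Monge problem for Brownian martingales]{The Monge problem for Brownian martingales with power costs in general dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among the Brownian stopping times that carry $\mu$ to $\nu$, we study those that optimize $\E|W_0-W_\tau|^p$. The marginals are compactly supported and mutually singular, and $\mu$ has a density. We prove that the optimizer is unique and is the hitting time of a barrier determined by the starting point. This holds for the minimization with $0<p<2$ when $d\ge4$, for the minimization with $0<p\le 1$ when $d=3$, and for the maximization with $p>2$ when $d\ge3$. Earlier results required radial symmetry or $p=1$.

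The proof resembles the scheme that Choi, Kim and Kim used for the supercooled Stefan problem: the dual problem is attained by superharmonic functions, and a ``no flat spots'' lemma forces the primal solution to saturate. Our main new ingredient is a lemma of this kind that produces polar sets instead of Lebesgue null sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper shows that optimal Brownian transport with a power cost needs no randomization, for a wide range of exponents and for marginals with no symmetry.

\medskip

Let $W_t$ be Brownian motion in $\R^d$, $d\ge2$, and let $\mu,\nu$ be compactly supported probability measures. We write $\mu\le_{SH}\nu$ if some randomized stopping time $\tau$ satisfies
\begin{equation}\label{eq:adm}
W_0\sim\mu,\qquad W_\tau\sim\nu,\qquad \E[\tau]<\infty .
\end{equation}
For a cost $c$, the problem is
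\begin{equation}\label{eq:P}
P(\mu,\nu,c)=\inf\big\{\E[c(W_0,W_\tau)]\ \big|\ \tau \hbox{ satisfies \eqref{eq:adm}}\big\}.
\end{equation}
The basic costs are $c(x,y)=\pm|x-y|^p$, and we refer to the two signs as the \emph{minimization} and the \emph{maximization}. The exponent $p=2$ is degenerate, since every admissible $\tau$ then has the same cost. Hitting times play the role that transport maps play in the classical theory.

\begin{definition}\label{def:monge}
An optimizer of \eqref{eq:P} is a \emph{Monge solution} if there is a Borel set $R\subset\R^d\times\R^d$ such that it is almost surely equal to
\[
\tau_R:=\inf\{t>0\ |\ (W_0,W_t)\in R\}.
\]
\end{definition}

For classical transport, the Monge problem with strictly convex or strictly concave functions of the distance was solved by Gangbo and McCann \cite{GM}. For martingales on the line, the exponent $p=1$ was treated in \cite{HN,HK}. With a quartic cost, however, an optimal plan on the line may send one point to three places \cite{BJ}, and no hitting time can do this. See \cite{BCH} for the general theory of optimal Skorokhod embeddings.

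In higher dimensions there are two main results. Ghoussoub, Kim and Lim \cite{GKL} obtained a unique barrier solution for $d\ge3$ and $p\ne2$ when $\mu$ and $\nu$ are \emph{radially symmetric}. Ghoussoub, Kim and Palmer \cite{GKP} removed the symmetry for costs satisfying a \emph{stochastic twist condition}, which include the distance, $p=1$. As far as we know, the problem for general marginals has remained open for every other exponent. For $p>1$ the twist condition is actually false (Remark~\ref{rmk:twist}), so a different mechanism is needed.

\medskip

Our main theorem is the following.

\begin{theorem}\label{thm:A}
Let $\mu\le_{SH}\nu$ be compactly supported and mutually singular, with $\mu$ absolutely continuous. In each of the following cases the problem of optimizing $\E|W_0-W_\tau|^p$ has a unique solution, and it is a Monge solution:
\begin{itemize}
\item[(a)] minimization, with $d\ge4$ and $0<p<2$, or with $d=3$ and $0<p\le1$;
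\item[(b)] maximization, with $d\ge3$ and $p>2$, or with $d=2$ and $p\ge3$;
\item[(c)] maximization, with $d\ge3$ and $0<p\le1$, provided $\mu(\supp\nu)=0$.
\end{itemize}
\end{theorem}

For the minimization with $0<p\le 1$ we also treat overlapping marginals (Corollary~\ref{cor:overlap}).

Theorem~\ref{thm:A} comes from a general criterion. A compactly supported probability measure $m$ is a \emph{Jensen measure} for $y$ if $\int w\,dm\le w(y)$ for every superharmonic $w$ on $\R^d$. One should think of $m$ as the place where a particle now at $y$ ends up if it keeps moving. If the particle started from $x$, the cost that it saves by doing so is
\begin{equation}\label{eq:ell}
\ell(x):=c(x,y)-\int c(x,z)\,dm(z).
\end{equation}

\begin{definition}\label{def:T}
The cost $c$ satisfies condition $(T)$ if the following holds. For all $x\in\supp\mu$ and $y\in\supp\nu\setminus\{x\}$, and every Jensen measure $m\ne\delta_y$ for $y$ supported in $\supp\nu$, at least one of these is true:
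\begin{itemize}
\item[$(T_1)$] $\ell$ is differentiable at $x$ and $\nabla\ell(x)\ne0$;
\item[$(T_2)$] $\ell$ is $C^2$ near $x$ and $D^2\ell(x)$ has at least two positive eigenvalues.
\end{itemize}
\end{definition}

Asking for $(T_1)$ alone amounts to the stochastic twist of \cite{GKP}. The alternative $(T_2)$ is new.

\begin{theorem}\label{thm:B}
Let $\mu\le_{SH}\nu$ be supported in an open ball $U$, with $\mu$ absolutely continuous. Let $c$ be continuous, and $C^2$ off the diagonal. Suppose that for some $\lambda$ the functions $c(x,\cdot)+\lambda|\cdot|^2$, $x\in\bar U$, are subharmonic in $U$, and that $(T)$ holds.

Then there is a Borel set $R$ such that every optimizer $\tau$ of \eqref{eq:P} equals $\tau_R$ almost surely on $\{\tau>0\}$. If $\mu\perp\nu$, then $\tau_R$ is the unique optimizer.
\end{theorem}

Theorem~\ref{thm:A} does not cover all exponents. For the minimization with $p>2$ and the maximization with $1<p<2$, the Hessian in $(T_2)$ has the wrong sign. There are also gaps in dimensions two and three.

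\begin{question*}
Does the conclusion of Theorem~\ref{thm:A} hold in these remaining cases?
\end{question*}

We now outline the method, which resembles the work of Choi, Kim and Kim \cite{CKK} on the supercooled Stefan problem and takes from it the compactness argument for dual attainment. They optimize a superharmonic cost over Brownian targets with a density bound, and they attain the dual problem by applying Koml\'os' theorem to superharmonic functions. The optimal density can be strictly between its bounds only where the dual solution is flat. By the ``no flat spots'' theorem of Frank and Lieb \cite{FL}, that set has measure zero, so the density saturates.

Here the quantity that should saturate is the probability of stopping at a given point. It can be strictly between $0$ and $1$ only where the dual solution is indifferent between stopping and continuing. It is not enough to know that this set has measure zero, because Brownian motion can be partially absorbed on a hypersurface. We need the set to be \emph{polar}. This is supplied by Lemma~\ref{lem:noflat}, in which the starting point serves as a parameter. Each time a Brownian path moves from the indifference set of one parameter to that of another, it uses up a definite amount of a bounded superharmonic function. A path can therefore visit almost every one of these sets only finitely often, and this forces them to be polar.

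The dual problem is that of \cite{GKP}, from which we also take the normalization in Step~1 of Theorem~\ref{th:attain}. Separating the degenerate contact sets of different parameters is an idea from the generic regularity theory of the obstacle problem \cite{Mon,FRS}. The final count is a version of Banach's indicatrix argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions}\label{sec:assume}
In Sections~\ref{sec:primal}--\ref{sec:saturation} we assume the following.
\begin{itemize}
\item $\mu\le_{SH}\nu$ are supported in the open ball $U$, and $\mu$ is absolutely continuous.
\item $c$ is continuous, and $C^2$ off the diagonal.
\item $c_x:=c(x,\cdot)$ is subharmonic in $U$ for each $x\in\bar U$.
\end{itemize}
The last item loses no generality in Theorem~\ref{thm:B}: adding $\lambda|y|^2$ to $c$ changes both the functional in \eqref{eq:P} and the function $\ell$ by constants. We let $\|c\|$ be the supremum of $|c|$ on $\bar U\times\bar U$, and $\omega$ a modulus of continuity for $c$ there. The exit time from an open set $O$ is $\tau^O$.

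\subsection{Randomized stopping times}
A \emph{randomized stopping time} is a stopping time for a filtration $(\F_t)$, satisfying the usual conditions, with respect to which $W$ is a Brownian motion. The filtration may be larger than that of $W$. We identify two such times if they give the same law to $(W,\tau)$.

Let $\Pi$ be the set of laws of $(W_0,W_\sigma)$, where $W_0\sim\mu$ and $\sigma\le\tau^U$ is a randomized stopping time. This set is convex and weakly compact \cite{BC,BCH}.

\subsection{Superharmonic functions}
We use four standard facts; see \cite{AG,Doob} for the first three and \cite{PS} for the last.

\begin{itemize}
\item[(S1)] If $w$ is bounded and superharmonic in $O$, then $w(W_t)$ is an almost surely continuous supermartingale on $[0,\tau^O)$.
\item[(S2)] If $w_n$ are uniformly bounded and superharmonic, then the lower semicontinuous regularization of $\liminf w_n$ is superharmonic. It equals $\liminf w_n$ outside a polar set.
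\item[(S3)] Almost surely, $W$ does not visit a given polar set at positive times. Points are polar. If a Borel subset of a ball $B$ is not polar, then Brownian motion started from the center of $B$ visits it at infinitely many times before $\tau^B$, with positive probability. (It contains a nonpolar compact set, whose irregular points form a polar set.)
\item[(S4)] For $\phi\in C(\bar U)$, let
\[
\phi^{sp}(y):=\sup_{\sigma\le\tau^U}\E[\phi(W^y_\sigma)],
\]
where $W^y$ starts from $y$. Then $\phi^{sp}$ is continuous on $\bar U$, superharmonic in $U$, and equal to $\phi$ on $\partial U$. The first time $T\ge0$ at which $W^y$ lies in $\{\phi^{sp}=\phi\}$ attains the supremum, and $\phi^{sp}(W^y_{t\wedge T})$ is a martingale.
\end{itemize}

We will apply (S1) to families $w_x$ that depend continuously, in the supremum norm, on $x$ in a compact set. Passing to a countable dense set of parameters shows that $(x,t)\mapsto w_x(W_t)$ is almost surely jointly continuous. It also shows that the supermartingale inequality between stopping times $S\le S'$ remains valid when $x$ is replaced by an $\F_S$-measurable parameter.

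\subsection{Jensen measures}
Let $\Gamma$ be the fundamental solution of $-\Delta$. For a Jensen measure $m$ for $y$, put
\[
g_m(w):=\Gamma(y-w)-\int\Gamma(z-w)\,dm(z).
\]

\begin{lemma}\label{lem:jensen}
The function $g_m$ is nonnegative, integrable, compactly supported, and locally bounded away from $y$. If $m\ne\delta_y$, then $\int g_m>0$ and $m$ is not concentrated on a line through $y$.

If $f\in L^1_{loc}(\R^d)$ is smooth away from a point $x\ne y$ and $\Delta f\in L^1_{loc}(\R^d)$, then
\begin{equation}\label{eq:PJ}
f(y)-\int f\,dm=-\int g_m\,\Delta f .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Gamma(\cdot-w)$ is superharmonic, we have $g_m\ge0$, and $m$ has no atom other than possibly $y$. Locally, $g_m\le\Gamma(y-\cdot)+C$.

Take a closed ball $\bar B$ containing $y$ and $\supp m$. A function harmonic near $\bar B$ is a uniform limit of harmonic polynomials on $\bar B$, so its integral against $m$ is its value at $y$. Hence $g_m=0$ outside $\bar B$. On a larger ball, and away from $x$, the function $f$ is a harmonic function plus the Newtonian potential of the restriction of $-\Delta f$. Fubini's theorem then gives \eqref{eq:PJ}.

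Finally, $-\Delta g_m=\delta_y-m$, so $\int g_m>0$ when $m\neq\delta_y$. For any unit vector $n$, \eqref{eq:PJ} gives $\int((z-y)\cdot n)^2dm(z)=2\int g_m$. This excludes concentration on a line through $y$.
\end{proof}

\section{Primal problem}\label{sec:primal}

If $\tau$ satisfies \eqref{eq:adm}, then $W_{t\wedge\tau}=\E[W_\tau|\F_t]$ stays in the convex hull of $\supp\nu$, so $\tau<\tau^U$. Thus $P(\mu,\nu,c)$ is the minimum of $\int c\,d\pi$ over those $\pi\in\Pi$ whose second marginal is $\nu$. By compactness, an optimizer exists.

We also note that $\nu$ \emph{does not charge polar sets}. On $\{\tau>0\}$ this follows from (S3), and on $\{\tau=0\}$ from the absolute continuity of $\mu$.

\begin{lemma}\label{lem:cond}
Let $\tau$ satisfy \eqref{eq:adm}, let $S\le\tau$ be a stopping time, and let $m$ be the conditional law of $W_\tau$ given $\F_S$. Almost surely on $\{S<\tau\}$, $m$ is a Jensen measure for $W_S$, it is supported in $\supp\nu$, and $m\ne\delta_{W_S}$.
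\end{lemma}

\begin{proof}
The restrictions to $\bar U$ of smooth superharmonic functions on $\R^d$ form a separable subset of $C(\bar U)$. Optional stopping therefore gives $\int w\,dm\le w(W_S)$ for all of them at once, almost surely. Every superharmonic function on $\R^d$ is the increasing limit of its mollifications, so $m$ is a Jensen measure. It is supported in $\supp\nu$ because $W_\tau\sim\nu$. Lastly,
\[
\int|z-W_S|^2dm(z)=d\,\E[\tau-S\,|\,\F_S]>0\quad\hbox{on }\{S<\tau\}. \qedhere
\]
\end{proof}

\section{Duality}\label{sec:duality}

Let $\mathcal D$ be the convex set of bounded functions $J:\bar U\times U\to\R$ such that each $J(x,\cdot)$ is superharmonic and
\begin{equation}\label{eq:modulus}
|J(x,y)-J(x',y)|\le\omega(|x-x'|).
\end{equation}
Such functions are Borel. For $J\in\mathcal D$, define
\[
\psi_J(y):=\min_{x\in\bar U}\,[J(x,y)+c(x,y)],\qquad
D(J):=\int\psi_J\,d\nu-\int J(x,x)\,d\mu(x).
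\]
The functional $D$ is concave.

\begin{theorem}[No duality gap]\label{th:dual}
We have $P(\mu,\nu,c)=\sup_{\mathcal D}D$. Moreover,
\begin{equation}\label{eq:cdual}
P(\mu,\nu,c)=\sup_{\psi\in C(\bar U)}\tilde D(\psi),\qquad
\tilde D(\psi):=\int\psi\,d\nu-\int(\psi-c_x)^{sp}(x)\,d\mu(x).
\end{equation}
\end{theorem}

\begin{proof}
For $\tau$ satisfying \eqref{eq:adm} and $J\in\mathcal D$,
\begin{equation}\label{eq:gap}
\begin{aligned}
\E[c(W_0,W_\tau)]-D(J)={}&\E\big[J(W_0,W_\tau)+c(W_0,W_\tau)-\psi_J(W_\tau)\big]\\
&+\E\big[J(W_0,W_0)-J(W_0,W_\tau)\big].
\end{aligned}
\end{equation}
Both terms on the right are nonnegative, the second by (S1). Hence $D(J)\le P(\mu,\nu,c)$.

Next, $\Pi$ is convex and compact, and the expression in brackets below is continuous and affine in each variable. Sion's minimax theorem \cite{Sion} gives
\begin{align*}
P(\mu,\nu,c)&=\min_{\pi\in\Pi}\ \sup_{\psi\in C(\bar U)}\Big[\int(c(x,y)-\psi(y))\,d\pi+\int\psi\,d\nu\Big]\\
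&=\sup_{\psi\in C(\bar U)}\Big[\int\psi\,d\nu-\max_{\pi\in\Pi}\int(\psi(y)-c(x,y))\,d\pi\Big].
\end{align*}
By (S4), the inner maximum is $\int(\psi-c_x)^{sp}(x)\,d\mu(x)$. It is attained by the hitting time of the closed set $\{(x,y)\,|\,(\psi-c_x)^{sp}(y)=(\psi-c_x)(y)\}$. This proves \eqref{eq:cdual}.

Finally, $J(x,y)=(\psi-c_x)^{sp}(y)$ belongs to $\mathcal D$ and satisfies $\psi_J\ge\psi$. Thus $D(J)\ge\tilde D(\psi)$.
\end{proof}

\section{Attainment of the dual problem}\label{sec:attain}

\begin{theorem}[Dual attainment]\label{th:attain}
There is $J\in\mathcal D$ with $D(J)=P(\mu,\nu,c)$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We first find a uniformly bounded maximizing sequence. Given $\psi\in C(\bar U)$, put $h=\psi^{sp}$ and $\bar\psi=\psi-h$. Then $\bar\psi\le0$, with equality on $\partial U$. Let $T$ be the first time at which $W^y$ lies in $\{\bar\psi=0\}$, and let $\sigma\le\tau^U$.

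On $\{T<\sigma\}$ we have $\bar\psi(W^y_\sigma)\le0=\bar\psi(W^y_T)$. Since $-c_x$ is superharmonic and $h(W^y_{t\wedge T})$ is a martingale,
\begin{align*}
\E[(\bar\psi-c_x)(W^y_\sigma)]&\le\E[(\bar\psi-c_x)(W^y_{\sigma\wedge T})]\\
&=\E[(\psi-c_x)(W^y_{\sigma\wedge T})]-h(y)\le(\psi-c_x)^{sp}(y)-h(y).
\end{align*}
So $(\bar\psi-c_x)^{sp}\le(\psi-c_x)^{sp}-h$, and
\[
\tilde D(\bar\psi)\ge\tilde D(\psi)+\int h\,d\mu-\int h\,d\nu\ge\tilde D(\psi).
\]
Moreover $|(\bar\psi-c_x)^{sp}|\le\|c\|$. The upper bound holds because $\bar\psi\le0$, and the lower bound follows by taking $\sigma=\tau^U$. By Theorem~\ref{th:dual}, there are thus $J_n\in\mathcal D$ with $|J_n|\le\|c\|$ and $D(J_n)\to P(\mu,\nu,c)$.

\medskip
\textbf{Step 2.} Let $X_0\subset\bar U$ be countable and dense, and let $\beta$ be a probability measure on $X_0$ charging every point. By Koml\'os' theorem in $L^1(\beta\otimes\nu)$, the Ces\`aro means of a subsequence converge almost everywhere. As $D$ is concave, these means are again maximizing. So we may assume that, for $\nu$-a.e.\ $y$, the sequence $J_n(x,y)$ converges for every $x\in X_0$.

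For each $x\in\bar U$, let $J(x,\cdot)$ be the lower semicontinuous regularization of $\liminf_nJ_n(x,\cdot)$. Both operations preserve \eqref{eq:modulus}, so $J\in\mathcal D$ by (S2).

\medskip
\textbf{Step 3.} Since $\nu$ does not charge polar sets, (S2) shows that for $\nu$-a.e.\ $y$ we have $J_n(\cdot,y)\to J(\cdot,y)$ on $X_0$. By \eqref{eq:modulus}, this convergence is uniform on $\bar U$. Hence $\psi_{J_n}\to\psi_J$ boundedly $\nu$-a.e. Also $J(x,x)\le\liminf_nJ_n(x,x)$ for every $x\in U$. Fatou's lemma now gives $D(J)\ge\lim_n D(J_n)=P(\mu,\nu,c)$.
\end{proof}

From now on we fix this $J$ and write
\[
u(x,y):=J(x,y)+c(x,y),\qquad \psi(y):=\min_{x\in\bar U}u(x,y).
\]
For any optimizer $\tau$, both terms in \eqref{eq:gap} vanish. That is,
\begin{equation}\label{eq:slack}
u(W_0,W_\tau)=\psi(W_\tau)\ \hbox{ a.s.},\qquad J(W_0,W_{t\wedge\tau})\ \hbox{ is a martingale}.
\end{equation}

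\begin{proposition}\label{prop:growth}
Let $\tau$ be an optimizer, and let $S$ and $m$ be as in Lemma~\ref{lem:cond}. Define $\ell$ by \eqref{eq:ell} with $y=W_S$. Then, almost surely,
\begin{equation}\label{eq:growth}
u(x',W_S)-u(W_0,W_S)\ge\ell(x')-\ell(W_0)\qquad\hbox{for all }x'\in\bar U.
\end{equation}
\end{proposition}

\begin{proof}
Almost surely, for all $x'\in X_0$ and hence for all $x'\in\bar U$,
\[
J(x',W_S)\ge\int J(x',z)\,dm(z)\ge\int(\psi-c_{x'})\,dm .
\]
In other words, $u(x',W_S)\ge\int\psi\,dm+\ell(x')$. By \eqref{eq:slack}, both inequalities are equalities when $x'=W_0$. Subtracting gives \eqref{eq:growth}.
\end{proof}

\section{Saturation property for the primal optimal solution}\label{sec:saturation}

We show here that an optimal particle stops with probability one when it reaches the contact set. The following lemma takes the place that the Frank--Lieb theorem has in \cite{CKK}. Note that the exponent in it equals the dimension of the parameter space.

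\begin{lemma}[No flat spots, in capacity]\label{lem:noflat}
Let $\Lambda\subset\R^k$ be compact, let $B\subset\R^d$ be an open ball, and let $\kappa>0$. Let $w_x$, $x\in\Lambda$, be bounded superharmonic functions on a fixed neighborhood of $\bar B$, depending continuously on $x$ in the supremum norm. Put
\[
K_x:=\big\{y\in\bar B\ \big|\ w_{x'}(y)\ge w_x(y)+\kappa|x'-x|^k\ \hbox{ for all }x'\in\Lambda\big\}.
\]
Then $K_x\cap B$ is polar for Lebesgue-a.e.\ $x\in\Lambda$.
\end{lemma}

\begin{proof}
Start $W$ from the center of $B$. Let $\Psi:=\min_{x\in\Lambda}w_x$, a bounded function that equals $w_x$ on $K_x$.

\medskip
\textbf{Step 1.} Almost surely $w_x(W_t)$ is jointly continuous in $(x,t)$, so the set
\[
\{(t,x)\in[0,\tau^B]\times\Lambda\ |\ W_t\in K_x\}
\]
is compact. The sets $K_x$ are pairwise disjoint. Therefore this set is the graph of a continuous function $\xi:\mathcal T\to\Lambda$, defined on a random compact set $\mathcal T$ of times.

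For $\epsilon>0$, define stopping times, with $\min\emptyset=\infty$, by
\[
S_0:=\min\mathcal T,\qquad S_{n+1}:=\min\{t\in\mathcal T\ |\ t>S_n,\ |\xi(t)-\xi_n|\ge\epsilon\},
\]
where $\xi_n:=\xi(S_n)$. Let $N_\epsilon$ be the number of finite $S_n$. It is finite because $\xi$ is uniformly continuous.

\medskip
\textbf{Step 2.} We bound $N_\epsilon$. Write $Y_n:=W_{S_n\wedge\tau^B}$. On $\{S_n<\infty\}$, (S1) gives
\[
\E[w_{\xi_n}(Y_{n+1})\,|\,\F_{S_n}]\le w_{\xi_n}(Y_n)=\Psi(Y_n).
\]
If also $S_{n+1}<\infty$, then $Y_{n+1}\in K_{\xi_{n+1}}$. So on $\{S_n<\infty\}$ we have
\[
w_{\xi_n}(Y_{n+1})\ge\Psi(Y_{n+1})+\kappa\epsilon^k\chi_{\{S_{n+1}<\infty\}}.
\]
On $\{S_n=\infty\}$ we have $Y_{n+1}=Y_n$. Altogether,
\[
\kappa\epsilon^k\,\PP[S_{n+1}<\infty]\le\E[\Psi(Y_n)]-\E[\Psi(Y_{n+1})].
\]
Summing over $n$ yields
\begin{equation}\label{eq:count}
\epsilon^k\,\E[N_\epsilon]\le\epsilon^k+2\kappa^{-1}\|\Psi\|_\infty .
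\end{equation}

\medskip
\textbf{Step 3.} Let $n_\epsilon(x)$ be the number of $n$ with $S_n<\infty$ and $|\xi_n-x|<\epsilon$. Then $\int_\Lambda n_\epsilon\,dx\le C_k\epsilon^kN_\epsilon$. By \eqref{eq:count} and Fatou's lemma along $\epsilon=1/j$, almost surely
\begin{equation}\label{eq:finite}
\liminf_{j\to\infty}n_{1/j}(x)<\infty\quad\hbox{for a.e. }x\in\Lambda .
\end{equation}

Fix a path. Call $x$ \emph{exceptional} if there are $t<t'$ in $\mathcal T$ such that $\xi\equiv x$ on $\mathcal T\cap[t,t']$. The intervals belonging to different exceptional points are disjoint, so there are only countably many such points.

Suppose that $x$ is not exceptional and that $\xi^{-1}(x)$ is infinite. For any $r$ we can then choose times
\[
t_1<s_1<t_2<\dots<s_{r-1}<t_r\quad\hbox{in }\mathcal T,\qquad \xi(t_i)=x,\quad \xi(s_i)\ne x .
\]
Let $2\epsilon\le\min_i|\xi(s_i)-x|$. Each $t_i$ lies in some interval $[S_n,S_{n+1})$, and $|\xi-\xi_n|<\epsilon$ on the part of $\mathcal T$ in that interval. Hence $|\xi_n-x|<\epsilon$, and the interval contains none of the times $s_1,\dots,s_{r-1}$. Different $t_i$ thus give different $n$, so $n_\epsilon(x)\ge r$. We conclude that $n_\epsilon(x)\to\infty$ as $\epsilon\to0$.

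By \eqref{eq:finite}, almost surely $\xi^{-1}(x)$ is finite for a.e.\ $x$. By Fubini's theorem, for a.e.\ $x$ the set $K_x$ is almost surely visited only finitely many times before $\tau^B$. The lemma follows from (S3).
\end{proof}

\begin{remark}
Quadratic growth in a single parameter is not enough. For the harmonic functions $w_x(y)=x^2-2xy_1$, $x\in\R$, we have $w_{x'}-w_x=(x'-x)^2$ on the hyperplane $\{y_1=x\}$, which is not polar. This is why $(T_2)$ asks for two eigenvalues.
\end{remark}

Fix a countable dense set $\mathcal E$ of unit vectors, and a countable dense set $\mathcal V$ of two-dimensional subspaces of $\R^d$. For $x\in U$, let $\Sigma_x$ consist of $x$ and of all $y\in U$ for which one of the following holds, for some integer $j>1/\operatorname{dist}(x,\partial U)$:
\begin{itemize}
\item[(i)] for some $e\in\mathcal E$, we have $u(x+se,y)-u(x,y)\ge\max(s,0)/j$ whenever $|s|\le1/j$;
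\item[(ii)] for some $V\in\mathcal V$, we have $u(x+h,y)-u(x,y)\ge|h|^2/j$ whenever $h\in V$ and $|h|\le1/j$.
\end{itemize}
The set $\{(x,y)\,|\,y\in\Sigma_x\}$ is Borel, because $u$ is continuous in $x$.

\begin{proposition}\label{prop:polar}
For a.e.\ $x\in U$, the set $\Sigma_x$ is polar.
\end{proposition}

\begin{proof}
Fix $j$. Countably many products $Q\times B$ cover the complement of the diagonal in $U\times U$, where $B$ is an open ball with $\bar B\subset U$ and $Q\subset U\setminus\bar B$ is a closed cube of diameter at most $1/j$. Fix one of them. As $c$ is $C^2$ near $Q\times\bar B$, there is $M$ such that the functions $u(x,y)-M|y|^2$, $x\in Q$, are superharmonic in $y$ on a fixed neighborhood of $\bar B$.

Given $V\in\mathcal V$, let $\Lambda$ be the intersection of $Q$ with a plane parallel to $V$. Apply Lemma~\ref{lem:noflat} with $k=2$, $\kappa=1/j$ and
\[
w_x(y)=u(x,y)-M|y|^2 .
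\]
The points $y\in B$ satisfying (ii) for this $j$ and $V$ lie in $K_x$.

Given $e\in\mathcal E$, let $\Lambda$ be the intersection of $Q$ with a line parallel to $e$. Apply the lemma with $k=1$, $\kappa=1/(2j)$ and
\[
w_x(y)=u(x,y)-M|y|^2-\frac{e\cdot x}{2j}.
\]
Since $\max(s,0)-s/2=|s|/2$, the points $y\in B$ satisfying (i) for this $j$ and $e$ lie in $K_x$.

In both cases the set in question is polar for almost every $x$ on each slice. Its hitting probability is a Lebesgue measurable function of $x$, so by Fubini's theorem it is polar for a.e.\ $x\in Q$. A countable union of polar sets is polar.
\end{proof}

\begin{theorem}[Saturation]\label{th:saturation}
Assume $(T)$, and let
\[
R:=\{(x,y)\in\bar U\times\supp\nu\ |\ u(x,y)=\psi(y)\}.
\]
If $\tau$ is an optimizer, then almost surely $(W_0,W_\tau)\in R$, and $(W_0,W_t)\notin R$ for all $0<t<\tau$.
\end{theorem}

\begin{proof}
The first claim follows from \eqref{eq:slack}. For the second, fix a rational $q>0$ and let
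\[
S:=\tau\wedge\inf\{t\ge q\ |\ (W_0,W_t)\in R\}.
\]
It suffices to show that $\PP[S<\tau]=0$.

Work on $\{S<\tau\}$, and write $x=W_0$ and $y=W_S$. Almost surely $u(x',W_t)$ is jointly continuous in $(x',t)$, so $\psi(W_t)$ is continuous in $t$. Hence $(x,y)\in R$. This fact and Proposition~\ref{prop:growth} give
\begin{equation}\label{eq:both}
u(x',y)-u(x,y)\ge\max\{0,\ \ell(x')-\ell(x)\}\qquad\hbox{for all }x'\in\bar U .
\end{equation}

We claim that $y\in\Sigma_x$. We may assume $y\ne x$, and then Lemma~\ref{lem:cond} allows us to use $(T)$. If $(T_1)$ holds, choose $e\in\mathcal E$ with $\partial_e\ell(x)>0$. Then \eqref{eq:both} gives (i) for large $j$. Otherwise $(T_2)$ holds and $\nabla\ell(x)=0$. The Hessian $D^2\ell(x)$ is positive definite on some $V\in\mathcal V$, and \eqref{eq:both} gives (ii) for large $j$.

So, on $\{S<\tau\}$, the path visits $\Sigma_{W_0}$ at the time $S\ge q>0$. Since $\mu$ is absolutely continuous, Proposition~\ref{prop:polar} and (S3) show that this has probability zero.
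\end{proof}

\section{Existence and uniqueness of Monge solutions}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{th:saturation}, every optimizer $\tau$ equals $\tau_R$ on $\{\tau>0\}$, and $R$ does not depend on $\tau$. The law of $W_0$ on $\{\tau=0\}$ is dominated by both $\mu$ and $\nu$. So if $\mu\perp\nu$, then $\tau>0$ almost surely.
\end{proof}

We now verify $(T)$ for the power costs.

\begin{proposition}\label{prop:power}
Let $c(x,y)=\theta|x-y|^p$, with $\theta=\pm1$ and $p>0$. Let $x\ne y$, and let $m\ne\delta_y$ be a Jensen measure for $y$.
\begin{itemize}
\item[(1)] If $d\ge3$ and $p\le1$, then $(T_1)$ holds.
\item[(2)] If $p\ge5-d$ and $\theta(2-p)>0$, then $(T_2)$ holds.
\end{itemize}
\end{proposition}

\begin{proof}
Translate so that $x=0$. By \eqref{eq:PJ}, for $x'\ne y$,
\begin{equation}\label{eq:conv}
\ell(x')=-\theta\,p(p+d-2)\int g_m(z)\,|z-x'|^{p-2}\,dz .
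\end{equation}
Here $g_m$ is integrable, compactly supported, and bounded near $0$. The kernel $|z|^{p-2}$ is smooth away from the origin, and it lies in $W^{r,1}_{loc}$ when $p-2-r>-d$. So $\ell$ is $C^1$ near $0$ in case (1) and $C^2$ near $0$ in case (2), and we may differentiate \eqref{eq:conv} under the integral.

\medskip
(1) Differentiating once, and applying \eqref{eq:PJ} to the components of $|z|^{p-2}z$, we get
\[
\nabla\ell(0)=\theta p\Big(\int|z|^{p-2}z\,dm(z)-|y|^{p-2}y\Big).
\]
Suppose this vanishes. Since $2-d\le p-1\le0$, the function $|z|^{p-1}$ is superharmonic on $\R^d$. Hence
\[
|y|^{p-1}=\int|z|^{p-2}\,z\cdot\frac y{|y|}\,dm\le\int|z|^{p-1}\,dm\le|y|^{p-1}.
\]
Equality forces $m$ to be concentrated on the ray through $y$. This contradicts Lemma~\ref{lem:jensen}.

\medskip
(2) For a unit vector $e$, the trace of $D^2|z|^{p-2}$ on $e^\perp$ is $(p-2)|z|^{p-4}A_e(z)$, where
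\[
A_e(z):=d-1+(p-4)\Big(1-\frac{(e\cdot z)^2}{|z|^2}\Big).
\]
Because $p\ge5-d$, we have $A_e>0$ almost everywhere. The trace of $D^2\ell(0)$ on $e^\perp$ is therefore
\[
\theta(2-p)\,p(p+d-2)\int g_m(z)\,|z|^{p-4}A_e(z)\,dz>0 .
\]
Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $D^2\ell(0)$, and take $e$ to be an eigenvector for $\lambda_1$. Then $\lambda_2+\dots+\lambda_d>0$, so $\lambda_1\ge\lambda_2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(a) The cost $|x-y|^p$ is subharmonic in $y$. It satisfies $(T)$ by Proposition~\ref{prop:power}, using (1) if $p\le1$ and (2) if $1<p<2$ and $d\ge4$. So Theorem~\ref{thm:B} applies.

(b) The cost $-|x-y|^p$ is $C^2$, and it satisfies $(T)$ by Proposition~\ref{prop:power}(2). So Theorem~\ref{thm:B} applies again.

(c) Here $c=-|x-y|^p$ cannot be made subharmonic near the diagonal, so we localize. Write the complement of $\supp\nu$ as a countable union of closed cubes $Q_i$ with disjoint interiors. Let $\tau$ be an optimizer, and suppose $\mu(Q_i)>0$.

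Conditioned on $W_0\in Q_i$, the time $\tau$ is optimal between its own marginals $\mu_i$ and $\nu_i$. Otherwise we could improve $\tau$ on this event. Let $\zeta$ be a smooth compactly supported function that vanishes near the diagonal and equals $1$ near $Q_i\times\supp\nu$. Replacing $c$ by the $C^2$ cost $\zeta c$ does not change the problem between $\mu_i$ and $\nu_i$. Nor does it change the functions $\ell$ of Definition~\ref{def:T} near $Q_i$. By Proposition~\ref{prop:power}(1) and Theorem~\ref{thm:B}, we have $\tau=\tau_{R_i}$ on $\{W_0\in Q_i\}$, for some Borel set $R_i$. Gluing these sets shows that $\tau$ is a Monge solution.

Given two optimizers, choose between them by tossing a fair coin at time $0$. The result is again an optimizer, so it equals some $\tau_R$, which is a function of the path alone. Both optimizers therefore equal $\tau_R$.
\end{proof}

For the minimization with $p\le1$ the marginals may overlap. The fact that the common mass then stays in place is familiar from \cite{GM,GKL,GKP}; we include the short argument.

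\begin{corollary}\label{cor:overlap}
Let $d\ge3$ and $0<p\le1$. Let $\mu\le_{SH}\nu$ be compactly supported, with $\mu$ absolutely continuous. Then $\E|W_0-W_\tau|^p$ has a unique minimizer. It stops the mass $\mu\wedge\nu$ at time $0$, and stops the remaining mass at a hitting time $\tau_R$.
\end{corollary}

\begin{proof}
Let $\tau$ be a minimizer, and apply Proposition~\ref{prop:growth} with $S=0$. On $\{\tau>0\}$, with $y=W_0$ and any $x'\ne y$ in $\bar U$, we obtain
\[
u(x',y)-u(y,y)\ge\int\big(|x'-y|^p+|y-z|^p-|x'-z|^p\big)\,dm(z).
\]
The integrand is nonnegative, and it is positive off the line through $x'$ and $y$. So the integral is positive, by Lemmas~\ref{lem:jensen} and~\ref{lem:cond}.

Let $A$ be the set of $y$ such that $u(\cdot,y)$ has its unique minimum at $y$. We have shown that $W_0\in A$ on $\{\tau>0\}$. If also $W_\tau\in A$, then \eqref{eq:slack} forces $W_\tau=W_0$, which has probability zero on $\{\tau>0\}$. The laws of $W_0$ and $W_\tau$ on $\{\tau>0\}$ are thus mutually singular, and their difference is $\mu-\nu$. Hence the mass stopped at time $0$ is exactly $\mu\wedge\nu$. Theorem~\ref{thm:B} determines $\tau$ on $\{\tau>0\}$.
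\end{proof}

\section{Examples concerning the condition on the cost}\label{sec:examples}

The first example shows that the second-order alternative in $(T)$ is needed for every exponent $p>1$ that we treat.

\begin{remark}[Failure of the twist condition]\label{rmk:twist}
Let $p>1$, $p\ne2$, $x=0$ and $y=e_1$. For large $\rho$, let $m_\pm$ be the exit distribution of $W^y$ from the ball $B(\pm\rho e_1,2\rho)$. By symmetry and scaling,
\[
\int|z|^{p-2}z\,dm_\pm=(\pm a+o(1))\,\rho^{p-1}e_1,\qquad a:=\int|z|^{p-2}z_1\,dm_0,
\]
where $m_0$ is the exit distribution from $B(e_1,2)$ starting at $0$. On the boundary of that ball $|z|^2=3+2z_1$, and $\int z_1\,dm_0=0$. Therefore
\[
a=\int\big((3+2z_1)^{\frac{p-2}2}-3^{\frac{p-2}2}\big)z_1\,dm_0\ne0 .
\]
For large $\rho$, some convex combination $m$ of $m_+$ and $m_-$ satisfies $\int|z|^{p-2}z\,dm=e_1$. This is a nontrivial Jensen measure for $y$ with $\nabla\ell(0)=0$.
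\end{remark}

The second example shows that smoothness and rotational invariance of the cost cannot replace $(T)$.

\begin{remark}[A randomized optimizer]
Let $c(x,y)=(|x-y|^2-1)^2(|x-y|^2-4)^2$, and let $\mu$ be uniform on $B(0,1/4)$. Toss a coin at time $0$, and according to the result let $\tau$ be the exit time from $B(W_0,1)$ or from $B(W_0,2)$. The law $\nu$ of $W_\tau$ is supported away from $\supp\mu$. The cost of $\tau$ is zero, so $\tau$ is optimal, but it is not a Monge solution.
\end{remark}

\end{document}
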